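\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\NF}{\mathcal{C}^{\mathrm{nf}}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem-nonumber}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Fundamental Group Schemes of Hilbert Schemes]{Fundamental Group Schemes of Hilbert Schemes of Points on a Surface: a Short Proof}
\author{Claude}
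\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14F35, 14L15, 14C05}
\keywords{Numerically flat bundle, $S$-fundamental group scheme, Hilbert scheme, Frobenius morphism.}

\begin{abstract}
Let $X$ be an irreducible smooth projective surface over an algebraically closed field of characteristic $p>0$, and let $n\geq 2$. For $p>3$, Paul and Sebastian proved that the $S$-fundamental group scheme of the Hilbert scheme of $n$ points on $X$ is the abelianization of that of $X$, and likewise for Nori's fundamental group scheme. We give a short proof, which also covers $p=2$ and $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a projective variety over an algebraically closed field $k$, with a base point $z$. Nori \cite{No} defined a group scheme $\pi^N(Z,z)$ whose representations are the essentially finite bundles on $Z$. The larger category of numerically flat bundles gives the $S$-fundamental group scheme $\pi^S(Z,z)$, introduced for curves by Biswas, Parameswaran and Subramanian \cite{BPS} and developed in all dimensions by Langer \cite{La,La2}. Both $\pi^N(Z,z)$ and $\pi^{\et}(Z,z)$ are quotients of it.

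Now let $X$ be an irreducible smooth projective surface over $k$, let $n\geq 2$, and let $\Hilb^n_X$ be the Hilbert scheme of length $n$ subschemes of $X$. Fix $x\in X(k)$ and any subscheme $\widetilde{nx}\in\Hilb^n_X(k)$ supported at $x$. Beauville \cite{Be} showed that over $\mathbb C$ the topological fundamental group of $\Hilb^n_X$ is the abelianization of that of $X$. Biswas and Hogadi \cite{BH} proved the \'etale analogue. Paul and Sebastian \cite{PS} proved the following two theorems for ${\rm char}(k)>3$, and Choudhury \cite{Ch} adapted their method to stratified bundles. Our purpose is to give a simpler proof, valid in every positive characteristic.

\begin{theorem-nonumber}[Theorem \ref{main-S}]
Let ${\rm char}(k)>0$ and $n\geq2$. The affine $k$-group schemes $\pi^S(X,x)_{\ab}$ and $\pi^S(\Hilb^n_X,\widetilde{nx})$ are isomorphic.
\end{theorem-nonumber}

\begin{theorem-nonumber}[Theorem \ref{main-N}]
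Under the same hypotheses, $\pi^?(X,x)_{\ab}\cong\pi^?(\Hilb^n_X,\widetilde{nx})$ for $?=N,\et$.
\end{theorem-nonumber}

The paper is arranged as follows. In \S2 we state the two general theorems of Langer that we use, the product formula and the boundedness of numerically flat bundles. The first is also used in \cite{PS}, and the second is an ingredient in the proof of the first. In \S3 we normalize the graph of the rational map $X^n\dashrightarrow\Hilb^n_X$ to get
\[
X^n\stackrel{a}{\longleftarrow}Y\stackrel{b}{\longrightarrow}\Hilb^n_X .
\]
Here $a$ is birational, $b$ is the quotient by $S_n$, and $S_n$ fixes a point of $Y$. In \S4 we show that $a$ induces an isomorphism on $\pi^S$. By symmetry, $b$ then induces a homomorphism $\tilde f:\pi^S(X,x)_{\ab}\to\pi^S(\Hilb^n_X,\widetilde{nx})$. In \S5 we check that $\tilde f$ gives an equivalence between the categories of representations. Morphisms descend along $b$ because they are determined at the fixed point. Objects descend because a product of commuting transition matrices is a symmetric function.

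In \cite{PS}, bundles are moved between $\Hilb^n_X$ and $X^n$ through open subsets of the symmetric product. This takes a local computation of the Hilbert--Chow morphism, the theorem on formal functions, two inductions on the rank, and a verification in each direction that a reflexive extension is strongly semistable with vanishing Chern numbers. None of these steps occurs here. The restriction $p>3$ comes from that local computation and from averaging over stabilizers, so it disappears as well.

We record where the ideas come from. The plan of passing to $X^n$ and combining the product formula with symmetry is that of \cite{PS}. The variety $Y$ is the normalization of Haiman's isospectral Hilbert scheme \cite{Hai}, although we need none of his results. The use of fixed points to control fundamental groups of quotients is classical; see \cite{BH,BHS}. The statement of Proposition \ref{descent}, on birational morphisms, is known. It follows from the argument of Hogadi and Mehta \cite{HM}, as noted by Li and Wang \cite[Corollary 4.6]{LW}. Their argument uses a vanishing theorem, restriction to surfaces and Langer's semistability criterion. We keep only their use of the flatness of Frobenius, and give a direct proof modelled on the tight closure arguments of Hochster and Huneke \cite{HH}. Finally, products of cocycles were used for line bundles by Fogarty \cite{Fo77} and in \cite[\S5.1]{PS}; compare Deligne's symmetric powers of torsors under commutative groups \cite[\S6.3]{De}. We apply this construction in all ranks at once.

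\section{Fundamental Group Schemes}

From now on $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, points are closed, and representations are finite dimensional. For a vector bundle $E$ we write $E_z$ for the stalk and $E(z)$ for the fiber at $z$. The absolute Frobenius morphism is denoted by $F$.

\subsection{Definitions}\label{defs}
Let $Z$ be a projective variety. A vector bundle on $Z$ is \emph{numerically flat} if its pullback under every morphism from a smooth projective curve is semistable of degree $0$. These bundles form a category $\NF(Z)$. Numerical flatness is preserved by duals, extensions and pullbacks, including pullback by $F$. It can be tested after pullback along a surjective morphism of projective varieties \cite[\S1.2]{La}.

For $z\in Z$, the functor $E\mapsto E(z)$ makes $\NF(Z)$ a neutral Tannakian category, and $\pi^S(Z,z)$ is its Tannaka group \cite[\S6]{La}. In particular, a morphism of numerically flat bundles is determined by its value at one point. There is a $\pi^S(Z,z)$-torsor $P\to Z$ such that the bundle corresponding to a representation $V$ is the associated bundle $P\times^{\pi^S(Z,z)}V$ \cite[Proposition 2.9]{No}.

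The group scheme $\pi^N(Z,z)$ is the inverse limit of the finite quotients of $\pi^S(Z,z)$, and $\pi^{\et}(Z,z)$ is the inverse limit of its finite \'etale quotients; see \cite[\S6]{La} and \cite[\S2.2]{La2}.

\subsection{Two theorems of Langer}

\begin{theorem}[{\cite[Theorem 1.1]{La2}}]\label{bounded}
The numerically flat bundles of a given rank on a normal projective variety form a bounded family. In particular, there is one line bundle $L$ such that $E\otimes L$ is globally generated for every such bundle $E$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{La2}}]\label{product}
For pointed projective varieties $(Z_1,z_1)$ and $(Z_2,z_2)$, the projections induce an isomorphism
\[
\pi^S(Z_1\times Z_2,(z_1,z_2))\stackrel{\sim}{\longrightarrow}\pi^S(Z_1,z_1)\times\pi^S(Z_2,z_2).
\]
\end{theorem}

\section{A Cover of the Hilbert Scheme}

\subsection{Construction}
Let $X$, $x$ and $n$ be as in the introduction. Put $H=\Hilb^n_X$ and $\mathbf x=(x,\ldots,x)\in X^n$. By Fogarty's theorem \cite{Fo68}, $H$ is a smooth projective variety.

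Let $U\subset X^n$ be the open set of tuples of distinct points. Forgetting the order defines a morphism $u:U\to H$, which is an $S_n$-torsor over the open set of reduced subschemes. Let $\Gamma\subset X^n\times H$ be the closure of the graph of $u$, and let $Y$ be the normalization of $\Gamma$, with projections
\[
a:Y\longrightarrow X^n,\qquad b:Y\longrightarrow H .
\]
The group $S_n$ acts on $Y$, the map $a$ is equivariant, and $b$ is invariant. The map $a$ is an isomorphism over $U$, so we may view $U$ as an open subset of $Y$. For every $w\in Y$,
\begin{equation}\label{incidence}
\text{each coordinate of $a(w)$ lies in the support of the subscheme $b(w)$,}
\end{equation}
because this is a closed condition which holds on $U$.

\begin{lemma}\label{quotient}
The morphism $b$ is finite and surjective, and $(b_*\mc O_Y)^{S_n}=\mc O_H$.
\end{lemma}

\begin{proof}
The map $\Gamma\to H$ is proper and dominant, and has finite fibers by \eqref{incidence}. Hence $b$ is finite and surjective. An invariant local section of $b_*\mc O_Y$ lies in $k(U)^{S_n}=k(H)$ and is integral over $\mc O_H$. It is regular because $H$ is normal.
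\end{proof}

\subsection{A fixed point}

\begin{lemma}\label{fixed}
There is a point $y\in a^{-1}(\mathbf x)$ fixed by $S_n$.
\end{lemma}

\begin{proof}
Choose a smooth irreducible locally closed curve $C\subset X$ through $x$. Sending $(c_1,\ldots,c_n)$ to the divisor $c_1+\cdots+c_n$ on $C$, viewed as a subscheme of $X$, defines a morphism $C^n\to H$. It agrees with $u$ on $C^n\cap U$. The closure of $C^n\cap U$ in $C^n\times_HY$ is finite and birational over the smooth variety $C^n$, hence isomorphic to it. So the inclusion $C^n\cap U\subset Y$ extends to a morphism $\gamma:C^n\to Y$. By density, $\gamma$ is equivariant and $a\circ\gamma$ is the inclusion of $C^n$ in $X^n$. Take $y=\gamma(\mathbf x)$.
\end{proof}

\section{Homomorphism of $S$-fundamental Group Schemes}

\subsection{Descent along a birational morphism}
In this subsection $Y$ may be any normal projective variety.

\begin{proposition}\label{descent}
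Let $a:Y\to T$ be a birational morphism to a smooth projective variety. Then $a^*:\NF(T)\to\NF(Y)$ is an equivalence, with quasi-inverse $a_*$.
\end{proposition}

\begin{proof}
Since $a_*\mc O_Y=\mc O_T$, the functor $a^*$ is fully faithful. Let $E\in\NF(Y)$ have rank $r$. It is enough to cover $T$ by open sets over whose preimages $E$ is trivial. Indeed, $a_*E$ is then locally free with $a^*a_*E\cong E$, and it is numerically flat because $a$ is surjective.

Let $B=\Spec A\subset T$ be a nonempty affine open set. There is an open subset $B^\circ\subset B$, with complement of codimension at least $2$, over which $a$ is an isomorphism. View $B^\circ$ inside $Y$ and put
\[
M=H^0(B^\circ,E),\qquad M'=H^0(B^\circ,E^\vee).
\]
For $m\in M$ and $\ell\in M'$ we have $\ell(m)\in H^0(B^\circ,\mc O_T)=A$. Fix a point $w\in a^{-1}(B)$, and let $(\mc O,\mathfrak m)$ be its local ring, so that $A\subset\mc O\subset k(Y)$.

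We claim that there is $\lambda\in k(Y)^\times$ such that
\begin{equation}\label{key}
\lambda\,\ell(v)^q\in\sum_{m\in M}\mc O\cdot\ell(m)^q
\end{equation}
for all $q=p^e$, all $v\in E_w$ and all rational sections $\ell$ of $E^\vee$.

To prove this, write $s^{[q]}$ for the pullback of a rational section $s$ under $F^e$. As $B$ is smooth, $F^e:B\to B$ is flat. By flat base change, $H^0(B^\circ,F^{e*}E)$ is generated over $A$ by the $m^{[q]}$ with $m\in M$. By Theorem \ref{bounded}, there is a line bundle $L$ on $Y$ such that $F^{e*}E\otimes L$ is globally generated for all $e$. Choose a generator $\tau$ of $L_w$ and a nonzero section $c$ of $L^{-1}$ over the quasi-affine variety $B^\circ$, and put $\lambda=c\tau$. The germ $v^{[q]}\otimes\tau$ is an $\mc O$-linear combination of global sections of $F^{e*}E\otimes L$. Multiplication by $c$ sends these sections into $H^0(B^\circ,F^{e*}E)$. Hence $\lambda v^{[q]}\in\sum_{m\in M}\mc O\cdot m^{[q]}$, and applying $\ell^{[q]}$ gives \eqref{key}.

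We use the claim twice. First let $\ell\in M'$ and $v\in E_w$. The right side of \eqref{key} lies in $\mc O$. So for each prime divisor $D$ through $w$ we have $\ord_D\lambda+q\ord_D\ell(v)\geq0$ for all $q$, which forces $\ord_D\ell(v)\geq0$. By normality $\ell(v)\in\mc O$. Thus every element of $M'$ is regular at $w$. Exchanging $E$ and $E^\vee$ gives the same for $M$. Since $w$ was arbitrary, all these sections are regular on $a^{-1}(B)$.

Next suppose that $M$ does not span the fiber $E(w)$. Then there are $\ell\in E^\vee_w$ and $v\in E_w$ with $\ell(M)\subset\mathfrak m$ and $\ell(v)=1$. Now \eqref{key} gives $\lambda\in\bigcap_q\mathfrak m^q=0$, a contradiction. So $M$ spans $E(w)$, and likewise $M'$ spans $E^\vee(w)$.

Choose $m_1,\ldots,m_r\in M$ and $\ell_1,\ldots,\ell_r\in M'$ giving bases of these two fibers. The function $\delta=\det(\ell_i(m_j))$ belongs to $A$ and does not vanish at $a(w)$. The sections $m_j$ trivialize $E$ over the preimage of $\Spec A[\delta^{-1}]$.
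\end{proof}

\subsection{Construction of the homomorphism}\label{construction}
Return to the notation of \S3, let $y$ be as in Lemma \ref{fixed}, and put $G=\pi^S(X,x)$. By Proposition \ref{descent} we have a tensor functor
\[
\Phi=a_*b^*:\NF(H)\longrightarrow\NF(X^n),\qquad a^*\Phi(E)\cong b^*E .
\]
Any $w\in b^{-1}(\widetilde{nx})$ satisfies $a(w)=\mathbf x$ by \eqref{incidence}. Taking fibers at $w$ and at $y$ gives isomorphisms $E(\widetilde{nx})\cong\Phi(E)(\mathbf x)\cong E(b(y))$, natural in $E$ and compatible with tensor products. They identify $\pi^S(H,\widetilde{nx})$ with $\pi^S(H,b(y))$, so we may assume that $\widetilde{nx}=b(y)$.

By Proposition \ref{descent} and Theorem \ref{product}, the $n$ components of $a$ induce an isomorphism $\pi^S(Y,y)\cong G^n$. Therefore $b$ induces a homomorphism
\[
f:G^n\longrightarrow\pi^S(H,\widetilde{nx}).
\]
Each $\sigma\in S_n$ is an automorphism of the pointed variety $(Y,y)$, and it acts on $G^n$ by permuting the factors. Since $b\circ\sigma=b$, the homomorphism $f$ is invariant under these permutations. So $f$ has the same restriction $f_1$ to every factor, and
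\[
f(g_1,\ldots,g_n)=f_1(g_1)\cdots f_1(g_n)
\]
on points with values in any $k$-algebra. As $n\geq2$ and the first two factors of $G^n$ commute with each other, $f_1(g)f_1(g')=f_1(g')f_1(g)$ for all $g,g'$. Hence $f_1$ factors through a homomorphism
\begin{equation}\label{ftilde}
\tilde f:G_{\ab}\longrightarrow\pi^S(H,\widetilde{nx}),
\end{equation}
and $f$ is the composite of the product map $G^n\to G_{\ab}$ with $\tilde f$.

Let $\tilde f^*:\NF(H)\to\Rep_k(G_{\ab})$ denote restriction of representations along $\tilde f$. The inclusion of the first factor of $G^n$ is induced by $\iota:X\to X^n$, $t\mapsto(t,x,\ldots,x)$. Consequently,
\begin{equation}\label{dictionary}
\text{the bundle on $X$ associated to $\tilde f^*E$ is $\iota^*\Phi(E)$.}
\end{equation}

\section{Isomorphism of Group Schemes}

We now show that $\tilde f^*$ is an equivalence of categories.

\subsection{Full faithfulness}

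\begin{proposition}\label{full}
The functor $\tilde f^*$ is fully faithful.
\end{proposition}

\begin{proof}
Restriction of representations is always faithful. Let $E,E'\in\NF(H)$. A $G_{\ab}$-linear map $\tilde f^*E\to\tilde f^*E'$ is linear for $G^n=\pi^S(Y,y)$, so it is the value at $y$ of a morphism $\phi:b^*E\to b^*E'$. For $\sigma\in S_n$, the pullback $\sigma^*\phi$ is again a morphism $b^*E\to b^*E'$. It has the same value as $\phi$ at the fixed point $y$, so $\sigma^*\phi=\phi$. In local frames of $E$ and $E'$, the entries of $\phi$ are therefore invariant functions. By Lemma \ref{quotient}, $\phi$ is the pullback of a morphism $E\to E'$.
\end{proof}

\subsection{Essential surjectivity}

\begin{lemma}\label{cocycle}
Let $\mc V$ be the bundle on $X$ associated to a representation $V$ of $G_{\ab}$. Then $\mc V$ has trivializations over open neighborhoods $W_\alpha$ of $x$, with transition matrices $g_{\alpha\beta}$, such that:
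\begin{enumerate}
\item any $n$ points of $X$ lie in a common $W_\alpha$;
\item all the $g_{\alpha\beta}$ take values in one commutative $k$-algebra $R$ of upper triangular matrices, and $g_{\alpha\beta}(x)=1$;
\item for each $j$, the line bundle $N_j$ defined by the $j$-th diagonal entries of the $g_{\alpha\beta}$ is numerically flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the representation $\rho:G\to\GL(V)$ as $\sum r_i\otimes c_i\in\End(V)\otimes k[G]$, with the $c_i$ linearly independent. The identity $\rho(g)\rho(g')=\rho(g')\rho(g)$ on $G\times G$ says that the $r_i$ commute. Let $R\subset\End(V)$ be the unital algebra they generate, and choose a basis of $V$ in which $R$ is upper triangular.

The homomorphism $\rho$ factors through the group scheme of units of $R$, so every finite $R$-module $V'$ is a representation of $G$. Let $P\to X$ be the $G$-torsor of \S\ref{defs}, and put $\mc R=P\times^GR$. This is an $\mc O_X\otimes R$-module which becomes free of rank one on $P$. By flat descent, it is a line bundle on $X\times\Spec R$. The numerically flat bundle associated to $V'$ is $\mc R\otimes_RV'$.

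Since $R$ is Artinian, each fiber $\mc R(t)$, $t\in X$, is a free $R$-module of rank one. Fix a generator $s$ of $\mc R(x)$. Let $\alpha$ run over the finite subsets of $X$ containing $x$. On an affine neighborhood of $\alpha$, the Chinese remainder theorem gives a section $s_\alpha$ of $\mc R$ which generates the fibers at all points of $\alpha$ and satisfies $s_\alpha(x)=s$. It generates $\mc R$ on some neighborhood $W_\alpha$ of $\alpha$. Define $g_{\alpha\beta}\in(\mc O_X(W_\alpha\cap W_\beta)\otimes R)^\times$ by $s_\beta=g_{\alpha\beta}s_\alpha$. These are transition matrices for $\mc V=\mc R\otimes_RV$, and (1) and (2) hold. For (3), take $V'=k$, with $R$ acting through the $j$-th diagonal entry.
\end{proof}

\begin{proposition}\label{surjective}
The functor $\tilde f^*$ is essentially surjective.
\end{proposition}

\begin{proof}
Let $V\in\Rep_k(G_{\ab})$, and keep the notation of Lemma \ref{cocycle}. The open sets $W_\alpha^n$ cover $X^n$. On $W_\alpha^n\cap W_\beta^n$ put
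\[
h_{\alpha\beta}(t_1,\ldots,t_n)=g_{\alpha\beta}(t_1)\cdots g_{\alpha\beta}(t_n).
\]
Because $R$ is commutative, the $h_{\alpha\beta}$ form a cocycle and are symmetric in $t_1,\ldots,t_n$. Let $\mc V_n$ be the bundle on $X^n$ which they define. They are upper triangular, so $\mc V_n$ is an iterated extension of the line bundles $N_j\boxtimes\cdots\boxtimes N_j$. Hence $\mc V_n$ is numerically flat. Also $\iota^*\mc V_n\cong\mc V$, since $g_{\alpha\beta}(x)=1$.

Let $H_\alpha\subset H$ be the open set of subschemes contained in $W_\alpha$. These sets cover $H$, and $b^{-1}(H_\alpha)\subset a^{-1}(W_\alpha^n)$ by \eqref{incidence}. The entries of $h_{\alpha\beta}\circ a$ are invariant functions on $b^{-1}(H_\alpha\cap H_\beta)$. By Lemma \ref{quotient}, the cocycle descends to $H$, where it defines a bundle $E$ with $b^*E\cong a^*\mc V_n$. As $b$ is surjective, $E$ is numerically flat. Now $\Phi(E)\cong\mc V_n$, so $\iota^*\Phi(E)\cong\mc V$. By \eqref{dictionary}, $\tilde f^*E\cong V$.
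\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main-S}
Let ${\rm char}(k)>0$ and $n\geq2$. The map $\tilde f:\pi^S(X,x)_{\ab}\to\pi^S(\Hilb^n_X,\widetilde{nx})$ of \eqref{ftilde} is an isomorphism of affine $k$-group schemes.
\end{theorem}

\begin{proof}
By Propositions \ref{full} and \ref{surjective}, restriction along $\tilde f$ is an equivalence between the categories of representations. An affine group scheme is the group of tensor automorphisms of the forgetful functor on its representations \cite[Proposition 2.8]{DM}. Hence $\tilde f$ is an isomorphism.
\end{proof}

\begin{theorem}\label{main-N}
Under the same hypotheses, $\tilde f$ induces isomorphisms $\pi^?(X,x)_{\ab}\cong\pi^?(\Hilb^n_X,\widetilde{nx})$ for $?=N,\et$.
\end{theorem}

\begin{proof}
By Theorem \ref{main-S} and \S\ref{defs}, both sides are the inverse limit of the finite commutative quotients of $\pi^S(X,x)$ when $?=N$, and of its finite \'etale commutative quotients when $?=\et$.
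\end{proof}

\begin{remark}
For $p>3$, the functor $\Phi$ agrees with the functor of \cite[\S4.2]{PS}. Indeed, both send $E$ to a vector bundle on $X^n$ extending $u^*E$, and $X^n\setminus U$ has codimension $2$. So $\tilde f$ is the homomorphism considered there, up to the identification of base points.
\end{remark}

\begin{thebibliography}{Fo77}

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BH]{BH} I. Biswas and A. Hogadi, \emph{On the fundamental group of a variety with quotient singularities}, Int. Math. Res. Not. (2015), 1421--1444.

\bibitem[BHS]{BHS} I. Biswas, P. H. Hai and J. P. dos Santos, \emph{On the fundamental group schemes of certain quotient varieties}, arXiv:1809.06755.

\bibitem[BPS]{BPS} I. Biswas, A. J. Parameswaran and S. Subramanian, \emph{Monodromy group for a strongly semistable principal bundle over a curve}, Duke Math. J. \textbf{132} (2006), 1--48.

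\bibitem[Ch]{Ch} S. Holme Choudhury, \emph{Stratified bundles on the Hilbert scheme of $n$ points}, arXiv:2301.02842.

\bibitem[De]{De} P. Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem[Fo68]{Fo68} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[Fo77]{Fo77} J. Fogarty, \emph{Line bundles on quasi-symmetric powers of varieties}, J. Algebra \textbf{44} (1977), 169--180.

\bibitem[Hai]{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

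\bibitem[HM]{HM} A. Hogadi and V. B. Mehta, \emph{Birational invariance of the $S$-fundamental group scheme}, Pure Appl. Math. Q. \textbf{7} (2011), 1361--1369.

\bibitem[La]{La} A. Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011), 2077--2119.

\bibitem[La2]{La2} A. Langer, \emph{On the S-fundamental group scheme. II}, J. Inst. Math. Jussieu \textbf{11} (2012), 835--854.

\bibitem[LW]{LW} L. Li and H. Wang, \emph{The birational invariance of fundamental group schemes}, arXiv:2604.23997.

\bibitem[No]{No} M. V. Nori, \emph{On the representations of the fundamental group}, Compositio Math. \textbf{33} (1976), 29--41.

\bibitem[PS]{PS} A. Paul and R. Sebastian, \emph{Fundamental group schemes of Hilbert scheme of $n$ points on a smooth projective surface}, arXiv:1907.04290.

\end{thebibliography}

\end{document}
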